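\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\GA}{G\text{-}\mathbb{A}^\nu}
\newcommand{\GC}{G\text{-}C^*\text{-}\mathrm{alg}}
\newcommand{\K}{\mathcal K}
\newcommand{\kg}{\mathcal K_G}
\newcommand{\hatkg}{\widehat{\mathcal K}_G}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\KKs}{KK^G_{\mathrm{sep}}}
\newcommand{\KKb}{\mathbf{KK}^G}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\id}{\mathrm{id}}
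\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Equivariant KK-theory and model categories\\ beyond separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta and Joachim put a stable simplicial model structure on the category of $\nu$-complete locally multiplicatively convex $G$-$C^*$-algebras, and computed its mapping anima when the source is a separable $C^*$-algebra. We remove this restriction in two ways. We show that their model category presents the $\aleph_1$-Ind-completion of $\KKs$, and that each of its objects is weakly equivalent to an explicit $G$-$C^*$-algebra. We also construct a finer model structure on the same category. It has a Cuntz-type formula for the mapping anima of all pairs of algebras, is compatible with tensor products, and presents a universal bivariant theory.
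\end{abstract}

\tableofcontents

\section{Introduction}
This article is about model categories for equivariant $KK$-theory, and about what they compute outside the class of separable $C^*$-algebras. \textit{We fix a second countable locally compact group $G$.} Let $\nu$ be an infinite cardinal or the symbol $\infty$, and let $\GA$ be the category of $\nu$-complete locally multiplicatively convex $G$-$C^*$-algebras. For $\nu=\infty$ these are the pro-$G$-$C^*$-algebras. Put
\[
\kg=\K(L^2G\otimes \ell^2),\qquad \hatkg=\K((L^2G\oplus\mathbb C)\otimes \ell^2),\qquad \q A=q(A\otimes\kg)\otimes\kg,
\]
where $q$ is Cuntz's functor. For a separable $G$-$C^*$-algebra $A$ and $B\in\GA$, set
\[
KK^G(A,B)_\bullet=\Hom(\q A,B\otimes\kg)_\bullet .
\]
If $B$ is a separable $G$-$C^*$-algebra, then $\pi_0$ of this Kan complex is Kasparov's group \cite[Theorem 5.5]{Mey}. Let $w$ be the class of morphisms inverted by all the functors $KK^G(A,-)_\bullet$. Our starting point is the following result.

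\begin{thm}[{Datta--Joachim \cite[Theorem 1.2]{DJ}}]\label{thm:DJ}
For a cardinal $\nu\geq 2^{2^{\aleph_0}}$, the category $\GA$ has a cofibrantly generated stable simplicial model structure with weak equivalences $w$ in which all objects are fibrant. If $A$ is a separable $G$-$C^*$-algebra, then $\Map_{\GA[w^{-1}]}(A,B)\simeq KK^G(A,B)_\bullet$.
\end{thm}

This does not describe morphisms out of other algebras, and so it does not identify the $\infty$-category $\GA[w^{-1}]$. Our first theorem does. Let $\KKs$ be the stable $\infty$-category of \cite{BEL}, let $\KKb=\operatorname{Ind}_{\aleph_1}(\KKs)$, and let $\kk:\GC\to\KKb$ send a $G$-$C^*$-algebra to the colimit of its separable invariant subalgebras. For $B\in\GA$, let $\beta B$ be the $G$-$C^*$-algebra of those bounded elements of $B\otimes\hatkg$ on which $G$ acts norm continuously.

\begin{thm}\label{thm:A}
For every $\nu$, the natural morphisms $\beta B\to B\otimes\hatkg\leftarrow B$ lie in $w$, and $\kk\circ\beta$ induces an equivalence
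\[
\GA[w^{-1}]\simeq\KKb .
\]
In particular, $\Map_{\GA[w^{-1}]}(A,B)\simeq\Map_{\KKb}(\kk\,\beta A,\kk\,\beta B)$ for all $A,B\in\GA$.
\end{thm}

Thus $w$ identifies every algebra with a $C^*$-algebra. This has a price: $w$ is not preserved by tensoring with a UHF algebra (Example \ref{ex:tensor}). Our second theorem replaces $w$ by smaller classes which keep the formula of Theorem \ref{thm:DJ}, extend it, and respect tensor products. It uses the algebra
\[
R=C_0(\mathbb R^2)\otimes\OO_\infty\otimes\K(\ell^2)\otimes\kg
\]
and an explicit functor $Q:\GA\to\GA$ (Construction \ref{const:Q}). An algebra is \textit{$\kappa$-small} if it is generated, as a $\nu$-complete vector space, by at most $\kappa$ elements. Every algebra is $\infty$-small, and separable $C^*$-algebras are $\aleph_0$-small.

\begin{thm}\label{thm:B}
Let $\nu\leq\kappa\leq\infty$. The category $\GA$ has a simplicial model structure, with class of weak equivalences $W_\kappa$, such that:
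\begin{enumerate}
\item for all $\kappa$-small $A$ and all $B$ there is a natural equivalence
\[
\Map_{\GA[W_\kappa^{-1}]}(A,B)\simeq\Hom(QA,R\otimes B)_\bullet .
\]
If $A$ is a separable $G$-$C^*$-algebra, this anima is $KK^G(A,B)_\bullet$. If the $C^*$-quotients $A_p$ of $A$ are separable and $B$ is a $G$-$C^*$-algebra, it is $\colim_p KK^G(A_p,B)_\bullet$.
\item between separable $G$-$C^*$-algebras, $W_\kappa$ consists of the $KK^G$-equivalences. For $\kappa=\infty$ the fibrations are the morphisms with the homotopy lifting property.
\item it is cofibrantly generated if and only if $\kappa<\infty$.
\item all objects are fibrant.
\item it is stable.
\item $W_\kappa$ is preserved by $D\otimes_{\min}-$ for every $D\in\GA$. For $\kappa=\infty$ the same holds for $D\otimes_{\max}-$.
\item for $\kappa=\infty$, the localization is the universal functor to a stable $\infty$-category which is homotopy invariant, $\kg$-stable, exact on semisplit extensions and preserves countable products.
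\end{enumerate}
\end{thm}

For $\kappa<\infty$ we keep all the formal properties in Theorem \ref{thm:DJ}. For $\kappa=\infty$ there is no hypothesis on $A$ or $B$, and we obtain a Kasparov category of all algebras with composition product, exterior product, and excision in both variables. The loss of cofibrant generation is then unavoidable (Proposition \ref{prop:notcg}). The reason is that the universal theory is not stable for nonseparable Hilbert spaces, so it differs from $\KKb$ on large $C^*$-algebras. At the other end, for $\nu=\kappa=\aleph_0$, the $G$-$C^*$-algebras span a copy of $\KKb$ (Corollary \ref{cor:aleph0}). We do not know whether Point 6 holds for $\otimes_{\max}$ when $\kappa<\infty$.

To illustrate Point 1, let $A=\lim C_0(Z)$, where $Z$ runs through the $G$-compact subsets of a second countable locally compact model of $\underline EG$. This algebra is $\aleph_0$-small, and $\pi_*\Map(A,B)$ is the domain $K^{\mathrm{top}}_*(G;B)$ of the Baum--Connes assembly map.

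We turn to related work. Theorem \ref{thm:DJ} builds on Joachim--Johnson \cite{JJ}. For trivial $G$, Bunke and D\"unzinger \cite{BD2} proved that $\kk$ is a Dwyer--Kan localization and preserves countable products of stable $C^*$-algebras. They compare it with \cite{DJ} on separable algebras. Our arguments extend both results to all $G$, and the second to arbitrary products. Bivariant theories for inverse limits of $C^*$-algebras go back to Weidner \cite{Wei}; see \cite{AK} for equivariant countable limits. Barnea, Joachim and Mahanta \cite{BJM} obtain a stable model category by stabilizing the category of pro-objects of separable $C^*$-algebras. Choi \cite{Choi} constructs an analytic Kasparov product for all $C^*$-algebras, with exterior products and split exactness under a paracompactness hypothesis.

Several of our tools adapt known ideas. The functor $Q$ iterates Cuntz's universal extension \cite{Cun}. The proof that this iteration converges, which takes the place of Kasparov's technical theorem, is dual to Krause's argument for perfectly generated triangulated categories \cite{Kra}. The factorizations for $\kappa=\infty$ follow the algebraic approach to weak factorization systems of \cite{BR,BG}. The analytic input to Theorem \ref{thm:A} is Higson's homotopy invariance theorem \cite{Hig}.

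The article is organized as follows. Section 2 contains preliminaries. In Section 3 we show that tensoring with $R$ makes the homotopy theory of algebras stable. Section 4 constructs $Q$ and the universal theory, and Section 5 compares it with Kasparov's by means of $\beta$. The model structures and the proofs of the two theorems are in Section 6.

\section{Equivariant topological *-algebras}
We use the framework of \cite[Sections 2--5]{DJ}. The lower bound on $\nu$ is needed there for the description of function algebras, which we prove for all $\nu$ in Lemma \ref{lem:tensor}.

\subsection{Completeness and size}
An \textit{algebra} is an object of $\GA$. It is a Hausdorff topological $*$-algebra $A$ with a pointwise continuous $G$-action, topologized by the directed set $\mathcal S(A)$ of its continuous invariant $C^*$-seminorms. Every Cauchy net in $A$ indexed by an ordinal $\leq\nu$ is required to converge (every Cauchy net, if $\nu=\infty$). Morphisms are continuous equivariant $*$-homomorphisms. We write $A_p$ for the $C^*$-completion at $p\in\mathcal S(A)$. The $\nu$-completion of an incomplete $A$ is the smallest $\nu$-complete subspace of $\lim_pA_p$ containing its image. The category $\GA$ is bicomplete, and limits are computed in topological spaces. A \textit{subalgebra} is invariant and $\nu$-complete and has the subspace topology.

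A subset \textit{generates} $A$ if it lies in no proper $\nu$-complete linear subspace. For an infinite cardinal $\lambda$, we call $A$ \textit{$\lambda$-small} if at most $\lambda$ elements generate it. We use three elementary facts.
\begin{itemize}
\item Preimages of $\nu$-complete subspaces under continuous linear maps of algebras are $\nu$-complete. So one can check on generators that such a map lands in a subalgebra.
\item Any $\lambda$ elements lie in a $\lambda$-small subalgebra. Indeed, take the subspace generated by all $*$-monomials in their translates under a countable dense subgroup of $G$.
\item A $\lambda$-small algebra has a dense subset of cardinality $\leq\lambda$. So up to isomorphism there is only a set of them.
\end{itemize}

\subsection{Tensor products and extensions}
The tensor product $A\otimes B$ is the $\nu$-completion of the algebraic one, $A\odot B$, for the seminorms coming from the $C^*$-algebras $A_p\otimes B_r$. One may use either the minimal or the maximal $C^*$-norm; the two agree if one factor is a nuclear $C^*$-algebra. We put $\K=\K(\ell^2)$, $S=C_0(0,1)$, $SB=S\otimes B$ and $CB=C_0(0,1]\otimes B$.

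An equivariant linear map $A\to B$ is \textit{ccp} if for each $r\in\mathcal S(B)$ it induces a completely positive contraction $A_p\to B_r$ for some $p\in\mathcal S(A)$. A \textit{semisplit extension} $I\to E\xrightarrow{\rho}B$ is a morphism $\rho$ with a ccp section, together with its kernel $I$.

\begin{lem}\label{lem:tensor}
Let $D$ be an algebra.
\begin{enumerate}
\item $D\otimes-$ preserves ccp maps, semisplit extensions and countable products.
\item If $D$ is a separable nuclear $G$-$C^*$-algebra, then $D\otimes-$ has a left adjoint $-\boxtimes D$. For compact metrizable $X$ we have $C(X)\otimes B=C(X,B)$.
\item Suppose that $D$ is as in 2, or that $\lambda\geq\nu$. Then each morphism from a $\lambda$-small algebra to $D\otimes_{\min}B$ factors through $D\otimes_{\min}B_0$ for a $\lambda$-small subalgebra $B_0\subseteq B$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $C^*$-tensor products are functorial for completely positive contractions. Let $s$ be a ccp section of $\rho:E\to B$. Each $I_p$ is an ideal of $E_p$, so $D\otimes I\to D\otimes E$ is an embedding. The continuous projection $1-1\otimes s\rho$ maps $D\odot E$ into $D\otimes I$. Hence its range $\ker(1\otimes\rho)$ equals $D\otimes I$. A continuous seminorm on a product factors through a finite subproduct, so $D\otimes\prod B_n\to\prod D\otimes B_n$ is an embedding. Its image contains every factor and is sequentially complete. This proves 1.

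Note that $D\otimes_{\min}-$ preserves inclusions of subalgebras. For $D$ as in 2, choose finite rank completely positive contractions $u_k:D\to D$, not necessarily equivariant, converging pointwise to the identity. We claim that
\[
D\otimes B=\{x\in\lim_p D\otimes B_p : (\varphi\otimes1)x\in B\text{ for all }\varphi\in D^*\}.
\]
Indeed, the right side is $\nu$-complete and contains $D\odot B$, and each of its elements $x$ is the limit of the sequence $(u_k\otimes1)x$ in $D\odot B$. This description shows that $D\otimes-$ preserves products and equalizers. It also shows that each $x$ lies in $D\otimes B_0$ for an $\aleph_0$-small $B_0$. This gives 3 for such $D$, and then Freyd's adjoint functor theorem gives $-\boxtimes D$. For $D=C(X)$, build the $u_k$ from point evaluations and partitions of unity to get $C(X)\otimes B=C(X,B)$.

Finally, let $\lambda\geq\nu$. The union of the $D\otimes_{\min}B_0$ over all $\lambda$-small $B_0$ is $\nu$-complete and contains $D\odot B$, so it is all of $D\otimes_{\min}B$. Applying this to the images of $\lambda$ generators proves 3.
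\end{proof}

\subsection{Homotopy and homological functors}
The Kan complexes $\Hom(A,B)_\bullet=\Hom(A,C(|\Delta^\bullet|,B))$ make $\GA$ a tensored and cotensored simplicial category. The cotensors are limits of the algebras $C(|\Delta^n|,B)$, and the tensors are colimits of the $A\boxtimes C(|\Delta^n|)$. The adjunctions in Lemma \ref{lem:tensor} are simplicial. The associated $\infty$-category $\GA_h$ is the localization of $\GA$ at the homotopy equivalences \cite[Section 3.1]{DJ}. Its products are those of $\GA$, and its pullbacks are given by the usual path algebras. We write $[A,B]=\pi_0\Hom(A,B)_\bullet$. We will use the following consequence of the Yoneda lemma.
\begin{itemize}
\item[$(*)$] If $\Map_{\mathcal C}(X,-)$ inverts a class $v$, then $\Map_{\mathcal C}(X,Y)\simeq\Map_{\mathcal C[v^{-1}]}(X,Y)$ for all $Y$.
\end{itemize}

\begin{defi}
A functor from $\GA$ to a stable $\infty$-category is \textit{homological} if it inverts homotopy equivalences, sends semisplit extensions to fibre sequences, preserves countable products, and is \textit{$\kg$-stable}. The last condition means that it inverts $B\otimes\K(\mathcal H)\to B\otimes\K(\mathcal H')$ for all $B$ and all inclusions $\mathcal H\subseteq\mathcal H'$ of nonzero separable $G$-Hilbert spaces. We denote by $W$ the class of morphisms inverted by all homological functors.
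\end{defi}

\begin{lem}\label{lem:W}
If $H$ is homological, so is $H(D\otimes-)$ for every algebra $D$. Hence $D\otimes-$ preserves $W$. Moreover, $W$ contains the $KK^G$-equivalences of separable $G$-$C^*$-algebras.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:tensor}.1. For the last, recall that a homotopy invariant, $\kg$-stable and split exact functor from separable $G$-$C^*$-algebras to an additive category factors through Kasparov's category (\cite{Tho}, \cite[Theorem 6.6]{Mey}).
\end{proof}

\section{A stable homotopy category of algebras}
We begin with a formal lemma. It is the mechanism behind $\kg$-stabilization in \cite{BD1} and \cite[Section 3.2]{DJ}.

\begin{lem}\label{lem:pair}
Let $D\xrightarrow{\delta}\widehat D\xleftarrow{e}\mathbb C$ be morphisms such that $e\otimes1_{\widehat D}$, $e\otimes1_D$ and $\delta\otimes1_D$ are homotopy equivalences. Let $\LL_D\subseteq\GA_h$ consist of the $X$ for which $e\otimes1_X$ is an equivalence. Let $\TT_D\subseteq\LL_D$ consist of those for which $\delta\otimes1_X$ is an equivalence too. Then $\widehat D\otimes-$ is a reflection onto $\LL_D$, and $D\otimes-$ is a coreflection of $\LL_D$ onto $\TT_D$. In particular, for $P\in\TT_D$ and every $B$,
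\[
\delta_*:\Hom(P,D\otimes B)_\bullet\xrightarrow{\simeq}\Hom(P,\widehat D\otimes B)_\bullet .
\]
\end{lem}
\begin{proof}
By symmetry, $1_{\widehat D}\otimes e$ and $1_D\otimes\delta$ are equivalences as well. So the criterion \cite[Proposition 5.2.7.4]{HTT} applies to $e\otimes-$, and its dual applies to the transformation
\[
\theta_X=(e\otimes1_X)^{-1}(\delta\otimes1_X):D\otimes X\to X
\]
on $\LL_D$. Finally, $\delta\otimes1_B$ is a morphism of $\LL_D$ inverted by the coreflection.
\end{proof}

An equivariant isometry between isomorphic $G$-Hilbert spaces of infinite multiplicity is homotopic to a unitary \cite[Lemma 4.3]{Mey}. It therefore induces a homotopy equivalence on compact operators. By Fell absorption, Lemma \ref{lem:pair} thus applies to $\kg\xrightarrow{\alpha}\hatkg\xleftarrow{e}\mathbb C$, where $\alpha$ is the inclusion and $e$ is given by an invariant unit vector. For the same reason, $\kg\otimes-$ sends the morphisms in the definition of $\kg$-stability to homotopy equivalences.

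Let $\OO=\OO_\infty\otimes\K$ with the trivial action, and let $e_0:\mathbb C\to\OO$ be the $KK$-equivalence given by $1\otimes e_{00}$. Any two unital $*$-homomorphisms $\OO_\infty\to\OO_\infty\otimes\OO_\infty$ are homotopic \cite[Theorem 2.2]{DW}, and one of them is an isomorphism. So $e_0\otimes1_\OO$ is a homotopy equivalence. The next lemma says that, after tensoring with $\OO$, Bott periodicity holds up to homotopy.

\begin{lem}\label{lem:bott}
There is a $*$-homomorphism $\delta_0:S^2\otimes\OO\to\OO$ which is a $KK$-equivalence and for which $1_S\otimes\delta_0$ is a homotopy equivalence.
\end{lem}
\begin{proof}
We work in the homotopy category of those $C^*$-algebras $X$ for which $e_0\otimes1_X$ is a homotopy equivalence. It is symmetric monoidal with unit $\mathbf 1=\OO$, and $-\otimes\OO$ is a symmetric monoidal reflection onto it. Let $s$ be the image of $S$.

By Kirchberg's existence theorem, for separable nuclear $D$ every class in $KK(D,\OO)$ is represented by a $*$-homomorphism; see \cite[Theorem A]{Gab}. Taking $D=S^2$ gives a $KK$-equivalence $\delta_0:s^2\to\mathbf 1$. Since $[s,X]=[S,X]=K_1(X)$ for $X=s$ and $X=s^3$, there is $b:s\to s^3$ with $(1_s\otimes\delta_0)b=1_s$.

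We conclude with Atiyah's rotation trick. The flip of $s^2\otimes s^2$ is induced by a rotation of $\mathbb R^4$, so it is the identity. Hence $1_{s^2}\otimes\delta_0=\delta_0\otimes1_{s^2}$, and
\[
b(1_s\otimes\delta_0)=(1_{s^3}\otimes\delta_0)(b\otimes1_{s^2})=\bigl((1_s\otimes\delta_0)b\bigr)\otimes1_{s^2}=1_{s^3}.\qedhere
\]
\end{proof}

Put
\[
V=S\otimes\OO\otimes\kg,\qquad R=V\otimes S,\qquad \widehat R=\OO\otimes\hatkg .
\]
Tensoring $\delta_0$ with $\alpha$, and $e_0$ with $e$, gives $KK^G$-equivalences $R\to\widehat R\leftarrow\mathbb C$. By Lemma \ref{lem:bott} and the preceding remarks, both become homotopy equivalences after tensoring with $V$, and Lemma \ref{lem:pair} applies to them. We write $\TT=\TT_R$. On $\TT$ we have the natural equivalence $\theta_X:R\otimes X\to X$.

\begin{prop}\label{prop:T}
The subcategory $\TT\subseteq\GA_h$ contains $V\otimes A$ for all $A$, and is closed under products and pullbacks. It is stable, with $\Omega=S\otimes-$, $\Sigma=V\otimes-$ and $\Omega^2\simeq\id$.
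\end{prop}
\begin{proof}
The first assertion was just observed. The closure properties hold because $R\otimes-$ and $\widehat R\otimes-$ preserve limits and cotensors. Both composites of $S\otimes-$ and $V\otimes-$ are equivalent to the identity through $\theta$. So $\Omega$ is invertible, and $\TT$ is stable \cite[Corollary 1.4.2.27]{HA}. Lemma \ref{lem:bott} gives $S^2\otimes V\simeq V$, that is, $\Omega^2\Sigma\simeq\Sigma$.
\end{proof}

\section{The $Q$-construction}
\subsection{The universal extension}
We adapt the construction of \cite{Cun} to $\GA$. For a $G$-$C^*$-algebra $X$, let $TX$ be the universal $C^*$-algebra receiving a completely positive contraction from $X$, with the induced action. For a general algebra $X$, let $TX$ be the $\nu$-completion of $\bigoplus_{n\geq1}X^{\odot n}$ for the seminorms coming from the $T(X_p)$. The canonical map $\sigma:X\to TX$ is ccp, and every ccp map $\varphi:X\to Y$ extends uniquely to a morphism $\widehat\varphi:TX\to Y$. The path $t\sigma$ shows that $TX$ is contractible.

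Let $\rho_X:TX\to X$ be the extension of the identity, and let $JX$ be its kernel. The ccp map $x\mapsto(t\mapsto tx)$ induces a morphism from the semisplit extension $JX\to TX\to X$ to the semisplit extension $SX\to CX\to X$. Its restriction
\[
\varepsilon_X:JX\to SX
\]
is natural in $X$. It lies in $W$, because $TX$ and $CX$ are contractible.

Let $\NN$ be the class of algebras $N$ which fit into a semisplit extension $N'\to N\to N''$ with $N'$ and $N''$ contractible. It is preserved by all functors $D\otimes-$.

\begin{lem}\label{lem:null}
For $N\in\NN$, the morphism $\varepsilon_N$ is null-homotopic.
\end{lem}
\begin{proof}
Let $s$ be a ccp section of $\rho:N\to N''$, and let $h_t$ be a homotopy from $0$ to $\id_{N''}$. Define a ccp map $\varphi:N\to CN$ by
\[
\varphi_t=s h_{2t}\rho\quad(t\leq\tfrac12),\qquad \varphi_t=(2-2t)s\rho+(2t-1)\id\quad(t\geq\tfrac12).
\]
All convex combinations of $\varphi$ and $t\mapsto t\,\id$ are ccp and equal $\id$ at $t=1$. Hence $\varepsilon_N$ is homotopic to $\widehat\varphi|_{JN}:JN\to SN$. Each $\rho\varphi_t$ is multiplicative, so $\rho\widehat\varphi_t=\rho\varphi_t\rho_N$ vanishes on $JN$. Thus $\widehat\varphi|_{JN}$ factors through the contractible algebra $SN'$.
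\end{proof}

\begin{defi}
An algebra $P\in\TT$ is \textit{excisive} if $[P,N]=0$ for all $N\in\NN\cap\TT$. We denote by $\PP\subseteq\TT$ the full subcategory of excisive algebras.
\end{defi}

The class $\NN\cap\TT$ is closed under $\Omega$ and $\Sigma$, so $\PP$ is a stable subcategory.

\begin{lem}\label{lem:HP}
For $P\in\PP$, the spectrum valued functor $H_P=\map_\TT(P,R\otimes-)$ is homological.
\end{lem}
\begin{proof}
It is homotopy invariant and $\kg$-stable, preserves products and homotopy fibres, and vanishes on $\NN$. Let $I\to E\to B$ be an extension with ccp section $s$. The homotopy fibre of $I\to E$ is $F=\{\gamma\in CE:\gamma(1)\in I\}$. We must show that $H_P$ inverts the canonical morphism $F\to SB$. Its homotopy fibre $F\times_{SB}CSB$ is an extension of $CSB$ by $CI$, with ccp section $\eta\mapsto(s\circ\eta(1),\eta)$. So it lies in $\NN$.
\end{proof}

\subsection{Excisive approximations}
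\begin{const}\label{const:Q}
Fix a homotopy equivalence $\mu:R\otimes V\to V$ representing $\theta_V$. For an algebra $A$, define recursively
\[
A_0=SA,\qquad X_n=V\otimes A_n,\qquad A_{n+1}=JX_n,
\]
and let $t_n:X_{n+1}\to X_n$ be the composite
\[
V\otimes JX_n\xrightarrow{1\otimes\varepsilon}V\otimes SX_n=R\otimes V\otimes A_n\xrightarrow{\mu\otimes1}X_n .
\]
Put $Y=\prod_{n\geq0}X_n$, and define $t:Y\to Y$ by $t(x)_n=t_n(x_{n+1})$. We set
\[
QA=\{\gamma\in C([0,1],Y):\gamma(1)=t(\gamma(0))\}.
\]
This is a functor of $A$. It represents the limit of the tower $(X_n)$ in $\GA_h$, so $QA\in\TT$. The assignment $\gamma\mapsto\gamma(0)_0$ defines a natural morphism $u_A:QA\to X_0=R\otimes A$.
\end{const}

The next proposition is the main step towards Theorem \ref{thm:B}. It relies on the fact that $Y$ has the product topology.

\begin{prop}\label{prop:Q}
For every algebra $A$, we have $u_A\in W$ and $QA\in\PP$.
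\end{prop}
\begin{proof}
Let $H$ be homological. It inverts each $t_n$, by Lemma \ref{lem:W}. The algebra $QA$ is the pullback of the semisplit surjection $C([0,1],Y)\to Y\times Y$ along $(1,t)$. So $H(QA)$ is the equalizer of $1$ and $H(t)$ on $\prod H(X_n)$. This is $\lim_nH(X_n)\simeq H(X_0)$, and so $u_A\in W$.

Now let $N\in\NN\cap\TT$. We claim that $gt$ is null-homotopic for every $g:Y\to N$. By Lemma \ref{lem:tensor}, $t$ is the composite
\[
Y\to\prod_nX_{n+1}=V\otimes\prod_nJX_n\xrightarrow{1\otimes\prod\varepsilon}V\otimes SY=R\otimes Y\xrightarrow{\theta_Y}Y .
\]
Put $k=Sg\circ\prod\varepsilon$. By naturality of $\theta$, it suffices to show that $1_V\otimes k$ is null-homotopic. As $V\to V\otimes\K$ is a homotopy equivalence, it is enough to show this for the morphism $z\mapsto k(z)\otimes e_{00}$ into $SN\otimes\K$.

Let $i_n:X_n\to Y$ be the inclusions, and define
\[
\psi:\prod_nJX_n\to JY\otimes\K,\qquad \psi(z)=\sum_nJ(i_n)(z_n)\otimes e_{nn}.
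\]
Each $p\in\mathcal S(Y)$ vanishes on almost all $X_n$, so the seminorm coming from $T(Y_p)$ vanishes on almost all summands. Hence the series converges and $\psi$ is a morphism. In $SY\otimes\K=\prod_nSX_n\otimes\K$, the $n$-th coordinate of $(\varepsilon_Y\otimes1)\psi(z)$ is $\varepsilon(z_n)\otimes e_{nn}$. Rotating $e_{nn}$ to $e_{00}$ in each coordinate separately gives a homotopy from $(\varepsilon_Y\otimes1)\psi$ to $(\prod\varepsilon)\otimes e_{00}$. Therefore
\[
k\otimes e_{00}\simeq\bigl((Sg\circ\varepsilon_Y)\otimes1\bigr)\psi=\bigl((\varepsilon_N\circ Jg)\otimes1\bigr)\psi\simeq0
\]
by Lemma \ref{lem:null}. This proves the claim.

In the stable category $\TT$, the algebra $QA$ is the fibre of $1-t$. We get an exact sequence
\[
[Y,N]\xrightarrow{1-t^*}[Y,N]\to[QA,N]\to[Y,\Sigma N]\xrightarrow{1-t^*}[Y,\Sigma N].
\]
The outer maps are identities, by the claim for $N$ and $\Sigma N$. So $[QA,N]=0$.
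\end{proof}

\begin{thm}\label{thm:univ}
The localization $L:\GA\to\GA[W^{-1}]$ is homological, and its target is equivalent to $\PP$. A morphism lies in $W$ if and only if $H_P$ inverts it for all $P\in\PP$. For all algebras $A,B$ we have naturally
\[
\Map(LA,LB)\simeq\Hom(QA,R\otimes B)_\bullet .
\]
Moreover, $LA\simeq0$ if and only if $u_A$ is null-homotopic.
\end{thm}
\begin{proof}
For $P\in\PP$, the functor $H_P$ inverts $u_A$, and it agrees with $\map_\TT(P,-)$ on $\TT$. So $u_A$ is a coreflection of $R\otimes A$ into $\PP$. Every object of $\TT$ is equivalent to some $R\otimes A$, so $\PP$ is coreflective in $\TT$. Let $L$ be the composite
\[
\GA\to\GA_h\to\LL_R\to\TT\to\PP .
\]
Then $LA\simeq QA$ and $\map(P,L-)\simeq H_P$. Hence $L$ is homological, its mapping anima are as stated, and it inverts precisely the morphisms inverted by all $H_P$. In particular it inverts $W$.

Conversely, if $Lf$ is invertible, then $Qf$ is a homotopy equivalence. The natural zigzag
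\[
QA\to R\otimes A\to\widehat R\otimes A\leftarrow A
\]
lies in $W$, so $f\in W$. Each of the four functors defining $L$ is a Dwyer--Kan localization, and every morphism in an intermediate category is equivalent to the image of one in $\GA$. So $L$ is the localization at $W$. Finally, $u_A$ represents the identity of $LA$.
\end{proof}

\subsection{Finiteness properties}
\begin{lem}\label{lem:size}
\hfill
\begin{enumerate}
\item If $A$ is $\lambda$-small, so is $QA$.
\item If $A$ is generated by the images of a sequence $A^0\to A^1\to\dots\to A$, then $QA$ is generated by the images of the $QA^k$.
\item If $B$ is a $G$-$C^*$-algebra, then $\Map(LA,LB)\simeq\colim_{p\in\mathcal S(A)}\Map(LA_p,LB)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a cone from $A$ to a directed inverse system $(A^i)$ a \textit{presentation} if its maps have dense images and induce the topology of $A$. In this case $\Hom(A,D)=\colim_i\Hom(A^i,D)$ for every $G$-$C^*$-algebra $D$. By Theorem \ref{thm:univ}, Assertion 3 follows once we know that $Q$ preserves presentations.

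Consider the functors which satisfy 1 and 2 and preserve presentations. They include $S\otimes-$, $V\otimes-$ and $T$. Indeed, the values of these are generated by elementary tensors in the generators, and their seminorms come from the $A_p$. The class is closed under composition. It is closed under countable products, since such a product is generated by its factors. The three properties concern only the underlying topological vector spaces, and pass to natural continuous linear retracts. Now $JX$ is the range of the projection $1-\sigma\rho_X$ on $TX$. Subtracting from a path the linear path with the same endpoints identifies $QA$ naturally with $Y\times SY$. Hence $J$ and $Q$ belong to the class.
\end{proof}

\section{Bounded elements and equivariant $KK$-theory}
Recall that $\KKs$ is the localization of the separable $G$-$C^*$-algebras at the $KK^G$-equivalences. It is stable, its homotopy category is Kasparov's, and semisplit extensions give fibre sequences in it. In \cite{BEL} this is deduced, for discrete groups, from results of \cite{Mey,MN} which hold for our $G$; compare \cite[Section 8.1]{DJ}. Any semisplit extension of $G$-$C^*$-algebras is an $\aleph_1$-filtered union of separable ones, so $\kk$ also sends it to a fibre sequence.

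In this section $A$ is a separable $G$-$C^*$-algebra. Put
\[
h_A(B)=[\q A,B\otimes\hatkg]\cong[\q A,B\otimes\kg],
\]
where we use Lemma \ref{lem:pair}. For a $G$-$C^*$-algebra $B$, Meyer's theorem gives $h_A(B)\cong\pi_0\map(\kk A,\kk B)$, since both sides are colimits over the separable subalgebras of $B$.

For an algebra $B$, put $\|x\|=\sup_pp(x)$. Let $bB$ consist of the $x$ for which $\|x\|<\infty$ and $g\mapsto gx$ is norm continuous. By sequential completeness this is a $G$-$C^*$-algebra; compare \cite{Phi}. Every morphism from a $G$-$C^*$-algebra to $B$ lands in $bB$, so $b$ is right adjoint to the inclusion $\GC\to\GA$. It preserves ccp maps, because positivity in $M_n(bB)$ is detected by the $B_p$. Hence
\[
\beta B=b(B\otimes\hatkg)
\]
preserves split and semisplit extensions. Let $j_B:\beta B\to B\otimes\hatkg$ be the inclusion.

\begin{prop}\label{prop:bounded}
The map $h_A(j_B)$ is bijective for every algebra $B$.
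\end{prop}
\begin{proof}
We first note that $h_A\beta$ inverts the corner inclusions $B\to\K\otimes B$ and $B\to B\otimes\hatkg$. Write $\hatkg=\K(\mathcal H)$. Both $\ell^2\otimes\mathcal H$ and $\mathcal H\otimes\mathcal H$ are isomorphic to $\mathcal H$. So any equivariant isometry from $\mathcal H$ into one of them induces, up to isomorphism, conjugation of $\beta B$ by an invariant isometry in its multiplier algebra. Such a conjugation is the identity on $KK^G$-groups.

Thus $D\mapsto h_A\beta(D\otimes B)$ is a split exact, $\K$-stable functor from $C^*$-algebras to abelian groups. By \cite[Theorem 3.2.2]{Hig}, every such functor is homotopy invariant. Hence, for every $B$, the two evaluations $\beta C([0,1],B)\to\beta B$ agree on $h_A$.

Put $B'=B\otimes\hatkg$. The morphism $1\otimes e:B'\to B'\otimes\hatkg$ is a homotopy equivalence. So each class in $h_A(B')$ comes from a morphism $\q A\to B'$, which lands in $\beta B$. This proves surjectivity.

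For injectivity, note that $j_B\otimes1$ defines a morphism $m:\beta B\otimes\hatkg\to\beta B'$. Its composite with $\beta B\to\beta B\otimes\hatkg$ is of the type considered in the first paragraph, so $h_A(m)$ is bijective. Suppose that $\varphi_0,\varphi_1:\q A\to\beta B\otimes\hatkg$ become homotopic in $B'\otimes\hatkg$. The homotopy lands in $\beta C([0,1],B')$, and its evaluations are $m\varphi_0$ and $m\varphi_1$. So $h_A(m\varphi_0)=h_A(m\varphi_1)$, and hence $h_A(\varphi_0)=h_A(\varphi_1)$. Evaluating on $[1\otimes e]\in h_A(\q A)$ gives $(1\otimes e)\varphi_0\simeq(1\otimes e)\varphi_1$. As $1\otimes e$ is a homotopy equivalence on $\beta B\otimes\hatkg$, we get $\varphi_0\simeq\varphi_1$.
\end{proof}

\begin{cor}\label{cor:w}
A morphism lies in $w$ if and only if all $h_A$ invert it. In particular $j_B\in w$. Moreover, $W\subseteq w$.
\end{cor}
\begin{proof}
Put $F_A(B)=\map(\kk A,\kk\,\beta B)$. This functor sends semisplit extensions to fibre sequences. By Proposition \ref{prop:bounded}, $\pi_0F_A\cong h_A$, and each $\pi_nF_A$ is isomorphic to $h_{A'}$ for $A'=A$ or $A'=SA$. The functors $h_{A'}$ are homotopy invariant and $\kg$-stable, and they preserve all products. So $F_A$ is homological, and
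\[
\pi_nKK^G(A,B)_\bullet\cong h_A(S^nB)\cong\pi_nF_A(B)\cong h_{A'}(B).
\]
Since $KK^G(A,B)_\bullet$ is naturally a grouplike $H$-space under block sum, the assertions follow.
\end{proof}

As a by-product we obtain the following. The case of trivial $G$ and countable families is due to \cite{BD2}.

\begin{cor}
For any family $(B_i)$ of $G$-$C^*$-algebras, $\kk$ preserves the product of the $B_i\otimes\hatkg$ formed in $\GC$.
\end{cor}
\begin{proof}
This product is $\beta$ of the product of the $B_i$ in $\GA$, and each $F_A$ preserves all products.
\end{proof}

\begin{example}\label{ex:tensor}
Let $G$ be trivial, $B=\mathbb C^{\mathbb N}$, and $U$ the universal UHF algebra. Then $j_B\in w$. However, $h_{\mathbb C}(1_U\otimes j_B)$ is the canonical map $\mathbb Q\otimes\mathbb Z^{\mathbb N}\to\mathbb Q^{\mathbb N}$, which is not onto. So $1_U\otimes j_B\notin w$.
\end{example}

\begin{prop}\label{prop:sep}
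For every algebra $B$, we have $\Map(LA,LB)\simeq KK^G(A,B)_\bullet$, naturally in $A$ and $B$.
\end{prop}
\begin{proof}
The morphisms $B\to B\otimes\hatkg$ lie in $W$, so $\GA[W^{-1}]\simeq\LL_{\kg}[W^{-1}]$. On $\LL_{\kg}$, the object $\q A$ corepresents $KK^G(A,-)_\bullet$, and this functor inverts $W$ by Corollary \ref{cor:w}. By $(*)$,
\[
KK^G(A,B)_\bullet\simeq\Hom(\q A,B\otimes\hatkg)_\bullet\simeq\Map(L\q A,LB).
\]
The natural zigzag $\q A\to A\otimes\kg\otimes\kg\to A\otimes\hatkg\otimes\hatkg\leftarrow A$ consists of $KK^G$-equivalences, which lie in $W$ by Lemma \ref{lem:W}.
\end{proof}

\section{The model categories}
We will twice use the path object argument, as in \cite[Section 8]{DJ}. Suppose that $i:X\to X'$ has the left lifting property against $X\to0$ and against $C([0,1],X')\to X'\times X'$. Then $i$ is a homotopy equivalence: the first lift is a retraction $r$, and the second is a homotopy from $ir$ to the identity.

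\subsection{Cofibrantly generated model structures}
\begin{prop}\label{prop:cg}
Let $\nu<\infty$ and let $\mathfrak A$ be a set of algebras. Let $W_{\mathfrak A}$ be the class of morphisms inverted by $\Map(LA,L-)$ for all $A\in\mathfrak A$. Then $\GA$ has a cofibrantly generated stable simplicial model structure with weak equivalences $W_{\mathfrak A}$ in which all objects are fibrant. For $A\in\mathfrak A$, its mapping anima are $\Map(LA,LB)$.
\end{prop}
\begin{proof}
Put $P_A=QA\boxtimes R$, so that $\Hom(P_A,B)_\bullet\simeq\Map(LA,LB)$. Let $\tilde I$ and $\tilde J$ be obtained by tensoring the $P_A$, for $A\in\mathfrak A$, with the boundary inclusions and the horn inclusions respectively. Every $\tilde J$-cofibration is an $\tilde I$-cofibration. By the path object argument, it is also a homotopy equivalence.

Every $\tilde I$-cofibration $X\to X'$ is a topological embedding. Indeed, $L(\OO_2\otimes X)\simeq0$ by Lemma \ref{lem:W}, so $\OO_2\otimes X\to0$ has the right lifting property against $\tilde I$. Hence the embedding $x\mapsto1\otimes x$ of $X$ into $\OO_2\otimes X$ extends over $X'$.

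Let $Z$ be an algebra, and let $(X_\alpha)$ be a transfinite sequence of $\tilde I$-cofibrations whose length has cofinality greater than $\nu$ and $|Z|$. The $X_\alpha$ embed in the colimit. Their union is a subalgebra, as it is $\nu$-complete. The universal cocone factors through this union, which is therefore the colimit. It follows that each morphism from $Z$ to the colimit factors through some $X_\alpha$. So all algebras are small relative to the $\tilde I$-cofibrations.

The transfer theorem \cite[Theorem 11.3.2]{Hir} now applies to the right adjoint
\[
(\Hom(P_A,-)_\bullet)_{A\in\mathfrak A}:\GA\to\prod_{\mathfrak A}\mathrm{sSet}.
\]
This functor preserves cotensors and takes values in Kan complexes. So the model structure is simplicial and all objects are fibrant. Its loop functor is $S\otimes-$, whose square is the identity already on $\GA[W^{-1}]$, by Proposition \ref{prop:T} and Theorem \ref{thm:univ}. The last assertion is $(*)$.
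\end{proof}

\subsection{The universal model structure}
Call $p:E\to B$ a \textit{Hurewicz fibration} if the morphism
\[
C([0,1],E)\to M_p=E\times_BC([0,1],B),\qquad\gamma\mapsto(\gamma(0),p\gamma),
\]
has a section $\Lambda$ in $\GA$. Equivalently, $\Hom(X,p)_\bullet$ is a Kan fibration for all $X$. To see this, apply $C([0,1]^{n-1},-)$ to $\Lambda$ and identify a horn inclusion with the inclusion of a face of a cube. In particular, $R\otimes-$ preserves Hurewicz fibrations.

A Hurewicz fibration has the ccp section $s(x)=\Lambda(0,t\mapsto tx)(1)$. By Theorem \ref{thm:univ}, it therefore lies in $W$ if and only if its kernel $N$ admits a morphism
\[
h:QN\to C(R\otimes N)\quad\text{with}\quad\mathrm{ev}_1h=u_N.
\]
The Hurewicz fibrations, and those among them which lie in $W$, are closed under composition, pullback and retracts.

\begin{lem}\label{lem:fact}
Let $\mathcal F$ be either of these two classes. Every morphism $f:A\to B$ factors as $pi$, where $p\in\mathcal F$ and $i$ has the left lifting property against $\mathcal F$.
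\end{lem}
\begin{proof}
We treat the second class; for the first, omit $h$ throughout. Let $\mathcal E$ be the category of factorizations $A\to E\xrightarrow{p}B$ of $f$ together with a choice of $\Lambda$ and $h$. Its morphisms are those under $A$ and over $B$ which commute with $\Lambda$ and $h$.

\textit{The category $\mathcal E$ is complete.} Form the limit $E$ of a diagram $(E_i)$ over $B$. Its kernel is $N=\lim N_i$. The functors $C([0,1],-)$ and $C(R\otimes-)$ preserve limits. So the $\Lambda_i$, and the composites $QN\to QN_i\to C(R\otimes N_i)$, determine $\Lambda$ and $h$ on $E$. This makes $E$ the limit in $\mathcal E$.

\textit{The category $\mathcal E$ has a weakly initial set.} Choose a cardinal $\lambda$ such that $A$ and $B$ are $\lambda$-small, and let $E\in\mathcal E$. We construct $\lambda$-small subalgebras $E_0\subseteq E_1\subseteq\cdots$ of $E$. Let $E_0$ contain $s(B)$ and the image of $A$. Given $E_k$, the algebra $N_k=E_k\cap N=(1-sp)E_k$ is $\lambda$-small, and so is $QN_k$ by Lemma \ref{lem:size}.1. The algebra $M_{p|E_k}$ is also $\lambda$-small, being linearly homeomorphic to $E_k\times CB$. By Lemma \ref{lem:tensor}.3, we can choose $E_{k+1}$ so that $\Lambda$ maps $M_{p|E_k}$ into $C([0,1],E_{k+1})$ and $h$ maps the image of $QN_k$ into $C(R\otimes N_{k+1})$.

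Let $E_\infty$ be the subalgebra generated by the $E_k$. Then the $M_{p|E_k}$ generate $M_{p|E_\infty}$, and the $N_k$ generate $N_\infty=(1-sp)E_\infty$. By Lemma \ref{lem:size}.2, the images of the $QN_k$ generate $QN_\infty$. So $\Lambda$ and $h$ restrict to $E_\infty$. Thus every object of $\mathcal E$ receives a morphism from a $\lambda$-small one.

By \cite[Theorem V.6.1]{Mac}, the category $\mathcal E$ has an initial object $A\xrightarrow{i}E\xrightarrow{p}B$.

\textit{The morphism $i$ has the lifting property.} After a pullback, a lifting problem consists of $r:E'\to E$ in $\mathcal F$ and $i':A\to E'$ with $ri'=i$. We seek a section of $r$ under $A$. It suffices to equip $pr$ with a structure $(\Lambda',h')$ for which $r$ is a morphism of $\mathcal E$, since every morphism to an initial object has a section. Choose a lifting function $\Lambda_r$ for $r$, and put
\[
\Lambda'(x,\gamma)=\Lambda_r(x,\Lambda(rx,\gamma)).
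\]
The restriction $r_0:N'=\ker(pr)\to N$ is a pullback of $r$, so it lies in $\mathcal F$. As $QN'$ is excisive,
\[
\Hom(QN',R\otimes N')_\bullet\to\Hom(QN',R\otimes N)_\bullet
\]
is a trivial Kan fibration. Hence the path $h\circ Qr_0$ lifts to a path $h'$ from $0$ to $u_{N'}$, as required.
\end{proof}

\begin{prop}\label{prop:model}
For every $\nu$, the category $\GA$ has a stable simplicial model structure whose weak equivalences are $W$ and whose fibrations are the Hurewicz fibrations. All objects are fibrant.
\end{prop}
\begin{proof}
Lemma \ref{lem:fact} gives two weak factorization systems. By the path object argument, a morphism with the left lifting property against all Hurewicz fibrations lies in $W$. The retract argument then shows that these morphisms are exactly the cofibrations in $W$. So we have a model structure. It is stable by Theorem \ref{thm:univ}, and every $E\to0$ is a Hurewicz fibration.

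Let $p:E\to B$ be a fibration and $K\subseteq K'$ an inclusion of simplicial sets. For every $X$, the functor $\Hom(X,-)_\bullet$ sends $E^{K'}\to E^K\times_{B^K}B^{K'}$ to a Kan fibration. This fibration is trivial if $K\subseteq K'$ is anodyne. It is also trivial if $p\in W$ and $X=P\boxtimes R$ with $P\in\PP$. These $X$ detect $W$, so the model structure is simplicial.
\end{proof}

\begin{prop}\label{prop:notcg}
No simplicial model structure on $\GA$ with weak equivalences $W$ and all objects fibrant is cofibrantly generated.
\end{prop}
\begin{proof}
Suppose that there is a set of generating cofibrations. Choose a cardinal $\tau$ such that all their domains and codomains are $\tau$-small, and a strong limit cardinal $\lambda>\tau$. Let $f:\K(\ell^2\tau)\to\K(\ell^2\lambda)$ be the inclusion, with trivial actions.

For $\tau$-small $X$, the simplicial set $\Hom(X,\K(\ell^2\lambda))_\bullet$ is the directed union of the $\Hom(X,\K(\ell^2Z))_\bullet$ over the sets $\tau\subseteq Z\subseteq\lambda$ of cardinality $\tau$. Each $\K(\ell^2\tau)\to\K(\ell^2Z)$ is a homotopy equivalence, so $\Hom(X,f)_\bullet$ is a weak equivalence. By the simplicial axiom, the mapping path fibration of $f$ then has the right lifting property against the generating cofibrations. Hence $f\in W$.

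We now exhibit a homological functor which does not invert $f$. Let $\mathcal S_\lambda(X)$ be the directed set of $p\in\mathcal S(X)$ for which $X_p$ has density less than $\lambda$. Define $H:\GA\to\mathrm{Sp}^{\mathrm{op}}$ by
\[
H(X)=\colim_{p\in\mathcal S_\lambda(X)}\map(K(X_p),H\mathbb Q),
\]
where $K$ is the nonequivariant $K$-theory spectrum and the colimit is taken in $\mathrm{Sp}$. For $D=C[0,1]$, or $D=\K(\mathcal H)$ with $\mathcal H$ separable, the algebras $D\otimes X_p$ with $p\in\mathcal S_\lambda(X)$ give a cofinal subset of $\mathcal S_\lambda(D\otimes X)$. So $H$ is homotopy invariant and $\kg$-stable. It sends products to sums of spectra, because seminorms factor through finite subproducts.

Let $I\to E\to B$ be semisplit. Each $p\in\mathcal S_\lambda(E)$ gives a $C^*$-extension $I_p\to E_p\to B_{\bar p}$ with $\bar p\in\mathcal S_\lambda(B)$, and every element of $\mathcal S_\lambda(B)$ arises in this way. Every $r\in\mathcal S_\lambda(I)$ is the restriction of such a $p$, namely the one given by $E\to M(I_r)$; here we use that $\lambda$ is a strong limit. Exactness of $K$-theory now shows that $H$ is homological. But $H(\K(\ell^2\tau))\not\simeq0$, whereas $H(\K(\ell^2\lambda))\simeq0$ because $\K(\ell^2\lambda)$ is simple of density $\lambda$.
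\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $\kappa=\infty$, take $W_\infty=W$ and use Proposition \ref{prop:model}. For $\kappa<\infty$, apply Proposition \ref{prop:cg} to a set of representatives of the $\kappa$-small algebras. Points 3, 4, 5 and 7 then follow from these propositions, Proposition \ref{prop:notcg} and Theorem \ref{thm:univ}. Point 1 follows from Theorem \ref{thm:univ}, Proposition \ref{prop:sep} and Lemma \ref{lem:size}.3. By Proposition \ref{prop:sep} we have $W\subseteq W_\kappa\subseteq w$, which together with Lemma \ref{lem:W} gives Point 2.

Point 6 for $\kappa=\infty$ is part of Lemma \ref{lem:W}. Let $\kappa<\infty$ and $\otimes=\otimes_{\min}$. Call $N$ \textit{acyclic} if $\pi_0\Map(LA,LN)=0$ for all $\kappa$-small $A$. The $\kappa$-small algebras are closed under $S\otimes-$, and $\Omega^2\simeq\id$. So a morphism lies in $W_\kappa$ exactly when its homotopy fibre is acyclic. As $L(D\otimes-)$ is homological, it remains to show that $D\otimes N$ is acyclic whenever $N$ is.

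Let $A$ be $\kappa$-small and $g:QA\to R\otimes D\otimes N$. By Lemmas \ref{lem:size}.1 and \ref{lem:tensor}.3, $g$ factors through $R\otimes D\otimes N_0$ for a $\kappa$-small subalgebra $N_0\subseteq N$. The inclusion $N_0\to N$ is zero in $\GA[W^{-1}]$, because $N$ is acyclic. The functor $R\otimes D\otimes-$ descends to $\GA[W^{-1}]$, so $Lg=0$. Hence $g$ represents the zero class.
\end{proof}

\subsection{Comparison with $\KKb$}
\begin{proof}[Proof of Theorem \ref{thm:A}]
The zigzag $\beta B\to B\otimes\hatkg\leftarrow B$ lies in $w$ by Corollary \ref{cor:w}. It is natural, and it stays in $\GC$ when $B$ is a $G$-$C^*$-algebra. So for every small category $I$, the inclusion and $\beta$ induce inverse equivalences
\begin{equation}\label{eq:diag}
\Fun(I,\GC)[w^{-1}]\simeq\Fun(I,\GA)[w^{-1}].
\end{equation}
Put $\mathcal D=\GC[w^{-1}]$. It remains to show that $\kk$ identifies $\mathcal D$ with $\KKb$. This statement does not involve $\nu$, so we may assume that $\nu<\infty$.

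By Propositions \ref{prop:sep} and \ref{prop:cg}, $w$ is the class of weak equivalences of a model structure on $\GA$, and
\begin{equation}\label{eq:map}
\Map_{\mathcal D}(A,B)\simeq\Hom(\q A,B\otimes\hatkg)_\bullet
\end{equation}
for separable $A$. The proof of Proposition \ref{prop:sep}, carried out within the separable $G$-$C^*$-algebras, gives the same formula in $\KKs$, compatibly with \eqref{eq:map}. So $\KKs\to\mathcal D$ is fully faithful, as shown in \cite[Section 8.1]{DJ}.

For a bicomplete model category $\mathcal M$ and a small category $I$, the functor $\Fun(I,\mathcal M)[w^{-1}]\to\Fun(I,\mathcal M[w^{-1}])$ is an equivalence \cite[Theorem 7.9.8]{Cis}. With \eqref{eq:diag}, this gives
\[
\Fun(I,\GC)[w^{-1}]\simeq\Fun(I,\mathcal D).
\]
Let $I$ be an $\aleph_1$-directed poset. As $\q A$ is separable, the right side of \eqref{eq:map} commutes with $I$-indexed inductive limits of $G$-$C^*$-algebras. So the inductive limit functor preserves $w$, and its adjunction with the constant diagram functor descends to the localizations. Thus $\mathcal D$ has $I$-indexed colimits, and each of them is computed by an inductive limit in $\GC$.

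It follows that $\mathcal D$ has $\aleph_1$-filtered colimits and, by \eqref{eq:map}, that the separable algebras are $\aleph_1$-compact in it. Each $G$-$C^*$-algebra is the $\aleph_1$-filtered colimit in $\mathcal D$ of its separable subalgebras. By \cite[Proposition 5.3.5.11]{HTT}, the induced functor $\operatorname{Ind}_{\aleph_1}(\KKs)\to\mathcal D$ is an equivalence. Its composite with $\kk$ is the localization functor, since both preserve $\aleph_1$-filtered colimits and they agree on separable algebras.
\end{proof}

\begin{cor}\label{cor:aleph0}
For $\nu=\kappa=\aleph_0$, the full subcategory of $\GA[W_\kappa^{-1}]$ spanned by the $G$-$C^*$-algebras is equivalent to $\KKb$.
\end{cor}
\begin{proof}
Let $f\in w$ be a morphism of $G$-$C^*$-algebras, and let $N$ be its homotopy fibre. An $\aleph_0$-small subalgebra $N_0\subseteq N$ is a separable $G$-$C^*$-algebra. So $N_0\to N$ is zero in $\GA[W^{-1}]$, by Proposition \ref{prop:sep}. The last paragraph of the proof of Theorem \ref{thm:B}, with $D=\mathbb C$, shows that $N$ is acyclic. Hence $f\in W_\kappa$.

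As $W_\kappa\subseteq w$, the inclusion and $\beta$ induce functors in both directions between $\mathcal D$ and $\GA[W_\kappa^{-1}]$. The natural zigzag gives a transformation from each composite to the identity, and it is an equivalence on $G$-$C^*$-algebras. So the full subcategory in question is equivalent to $\mathcal D\simeq\KKb$.
\end{proof}

\end{document}
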